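\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theoremstyle{change}
\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\Gtwo}{\mathbf G_2}

\begin{document}

\title{Submanifolds that are taut below the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Banchoff (\cite{Ban}) studied the compact surfaces that every round sphere
cuts into at most two pieces. Carter and West (\cite{CW}) strengthened this
\emph{spherical two-piece property} to tautness, the requirement that all
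nondegenerate distance functions be perfect over $\Z_2$. The basic taut
submanifolds are the orbits of isotropy representations of symmetric spaces,
in which Bott and Samelson (\cite{BS}) had attached a cycle to each critical
point.

Gorodski and Thorbergsson carried these cycles over to the remaining taut
irreducible representations in~\cite{GT}. They asked whether such cycles exist
in every taut submanifold, and whether its Betti numbers can be bounded,
proposing $b_j\leq\binom nj$ in dimension~$n$. The cycles were supplied by
Wiesendorf in~\cite{W1}. Chi proved in~\cite{Chi} that taut submanifolds are
algebraic, and Wiesendorf has recently shown in~\cite{W2} that they fall into
finitely many diffeomorphism types in each dimension. In particular their
Betti numbers are bounded.

It is natural to ask how much of tautness is responsible for this rigidity.
A submanifold is called $k$-taut if its distance functions are perfect in the
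indices up to~$k$. For $k=0$ this is Banchoff's property, and for $2k+2\geq n$
it is tautness. Already $0$-tautness is a strong condition; for instance, it
implies Kuiper's bound on the codimension. The work closest to ours is that of
Curtin (\cite{Cur}, which we quote from~\cite{Cec}). He found the first
$k$-taut submanifolds that are not taut, among them embeddings of $S^n$ in
$S^{n+1}$ for all $n\geq 2k+3$. We are not aware of an earlier family of
$0$-taut submanifolds with unbounded topology in a fixed dimension.

In this paper we show that, for highly connected hypersurfaces, $k$-tautness
puts no restriction at all on the diffeomorphism type. \emph{Every compact
$r$-connected hypersurface of $S^{n+1}$ with $3r\geq n+k$ and $r\geq k+4$ is
diffeomorphic to a $k$-taut hypersurface} (Theorem~\ref{thm:main}). Moreover,
\emph{for all $n\geq 2k+4$ the Betti numbers $b_{k+2},\ldots,b_{n-k-2}$ of a
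$k$-taut hypersurface are subject only to the relations that hold for every
hypersurface} (Theorem~\ref{thm:betti}). Thus in even dimensions, a bound on
the Betti numbers of $k$-taut submanifolds exists precisely for those $k$ that
force tautness. The flexibility extends to smooth structures: \emph{every
homotopy sphere of dimension $n\geq7$ that bounds a parallelizable manifold has
a $k$-taut embedding in $S^{n+2}$ for $2k\leq n-7$}
(Corollary~\ref{cor:exotic}). For example, all $28$ homotopy $7$-spheres can be
embedded with Banchoff's property. In the appendix we show that the
representation of $\Gtwo\times\SO3$ on $\R^7\otimes\R^3$, which is not taut,
has only $0$-taut orbits. Our results do not decide whether the particular
bound $\binom nj$ holds for taut submanifolds.

The obstacle to constructing such examples is that a generic perturbation
destroys even $0$-tautness. We get around it by perturbing a singular
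intersection of quadrics, and only through the variables on which the quadrics
do not depend. A convexity argument shows that no critical point of small
positive index is created, see Section~\ref{sec:index}. On the other hand the
perturbation inserts an arbitrary amount of topology along the singular set,
see Sections~\ref{sec:construction} and~\ref{sec:realization}.

\section{The index estimate}\label{sec:index}

All manifolds are smooth, and Betti numbers are taken over $\Z_2$. Let $M$ be a
compact connected $n$-dimensional submanifold of the unit sphere of a Euclidean
space. On $M$ the squared distance functions coincide, up to constants, with the
linear functions. We say that $M$ is \emph{$k$-taut} if every linear function
that is a Morse function on $M$ has exactly $b_j(M)$ critical points of
index~$j$ for all $j\leq k$. Equivalently, the intersection of $M$ with any
closed half-space injects into $M$ in \v Cech homology in degrees at most~$k$.
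Stereographic projection turns this into the corresponding notion for
submanifolds of Euclidean space, see~\cite{Cec}. Changing the sign of the
function takes care of the indices $j\geq n-k$, and one further index is
controlled by the Euler characteristic. Hence a $k$-taut submanifold with
$n\leq 2k+2$ is taut.

Let $P_1,\ldots,P_c$ be a Clifford system on $\R^{2l}$ as in~\cite{FKM}, that
is, traceless symmetric matrices with $P_iP_j+P_jP_i=2\delta_{ij}I$. Define
\[ q:\R^{2l}\to\R^c,\qquad
   q(z)=(\langle P_1z,z\rangle,\ldots,\langle P_cz,z\rangle). \]
For a unit vector $\mu\in\R^c$ the matrix $P_\mu=\sum\mu_iP_i$ is an involution
whose eigenspaces $E_\pm(\mu)$ both have dimension~$l$. Only $c=1$ and $c=2$
will be needed later.

Let $B$ be the closed unit ball in $\R^d$. We call a smooth map $h:B\to\R^c$
\emph{admissible} if
\begin{itemize}
\item[(i)] for every unit vector $\mu$, the function
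$h_\mu=\langle\mu,h\rangle$, its gradient and its Hessian have norm at most
$1/2$ on~$B$;
\item[(ii)] zero is a regular value of the restriction of $h$ to $\partial B$.
\end{itemize}
Any map that satisfies~(ii) becomes admissible when it is multiplied by a small
positive constant. We put
\[ M_h=\{(y,z)\in\R^d\times\R^{2l}:\ |y|^2+|z|^2=1,\quad q(z)=h(y)\}. \]

The proof of the following theorem uses a device that is familiar in quadratic
optimization (see for example~\cite{Beck}): a critical point whose Lagrange
function is convex is an absolute minimum, and large eigenvalue multiplicities
force this convexity.

\begin{thm}\label{thm:index}
Let $h$ be admissible and suppose that $k=l-c-1\geq0$. Then $M_h$ is a compact
submanifold of codimension $c$ in the unit sphere, and it is $k$-connected and
$k$-taut.
\end{thm}

\Pf We first check that $M_h$ is not empty. Write $h(0)=(\cos2\theta)\mu$ with
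$|\mu|=1$. Take a unit vector $a\in E_+(\mu)$ and, using $l>c$, a unit vector
$b\in E_-(\mu)$ orthogonal to $P_\nu a$ for all $\nu\perp\mu$. Since these
$P_\nu$ interchange $E_+(\mu)$ and $E_-(\mu)$, the point
$(0,\cos\theta\,a+\sin\theta\,b)$ lies in~$M_h$.

Suppose that the differentials of the defining equations are dependent at a
point $(y,z)\in M_h$. Then there are $\lambda\in\R$ and a unit vector $\mu$
such that
\[ P_\mu z=\lambda z,\qquad \nabla h_\mu(y)=-2\lambda y. \]
If $z=0$, this contradicts~(ii). If $z\neq0$, then $\lambda=\pm1$, and~(i) gives
$|y|\leq1/4$ and $|z|^2=|\langle P_\mu z,z\rangle|=|h_\mu(y)|\leq1/2$. This
contradicts $|y|^2+|z|^2=1$. So $M_h$ is a submanifold of the stated
codimension.

Now let $x_0=(y_0,z_0)$ be a critical point of a linear function $\ell$
on~$M_h$. There are $\lambda\in\R$, $t\geq0$ and a unit vector $\mu$ such that
the differential of
\[ \Lambda(y,z)=\ell(y,z)+\lambda(|y|^2+|z|^2-1)
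   +t(\langle P_\mu z,z\rangle-h_\mu(y)) \]
vanishes at~$x_0$. Since $\Lambda=\ell$ on $M_h$, the Hessian of $\ell|_{M_h}$
at $x_0$ is the restriction to $T_{x_0}M_h$ of
\[ \nabla^2\Lambda=(2\lambda I-t\,\nabla^2h_\mu)\oplus2(\lambda I+tP_\mu). \]

If $\lambda\geq t$, both summands are positive semidefinite at every point of
$B\times\R^{2l}$. Then $\Lambda$ is convex on this set, so $x_0$ is an absolute
minimum of $\Lambda$ and hence of~$\ell|_{M_h}$.

If $\lambda<t$, then $\nabla^2\Lambda$ is negative definite on
$0\oplus E_-(\mu)$. A vector $(0,w)$ in this space is tangent to $M_h$ at $x_0$
if and only if $\langle w,z_0\rangle=0$ and $\langle w,P_\nu z_0\rangle=0$,
where $\nu$ runs through an orthonormal basis of $\R^c$ containing~$\mu$. As
$\langle w,P_\mu z_0\rangle=-\langle w,z_0\rangle$, at most $c$ of these
conditions are independent. So the index of $x_0$ is at least $l-c=k+1$.

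Thus every critical point of index at most $k$ is an absolute minimum. If
$\ell|_{M_h}$ is a Morse function, a small linear perturbation separates its
critical values without changing the number of critical points of any index.
It therefore has one critical point of index zero and none of index
$1,\ldots,k$. Both remaining assertions now follow from Morse theory. \EPf

\section{The construction of the hypersurfaces}\label{sec:construction}

Fix $k\geq0$ and $n\geq2k+4$, and set
\[ p=k+2,\qquad d=n+2-2p\geq2. \]
We apply Theorem~\ref{thm:index} with $c=1$, $l=p$ and $q(u,v)=|u|^2-|v|^2$,
where $u,v\in\R^p$.

By a \emph{domain} in a sphere we mean a compact submanifold of codimension
zero with nonempty boundary; it need not be connected. Given a domain
$A\subset S^{d-1}=\partial B$, choose a function on $\partial B$ that has zero
as a regular value and is nonnegative exactly on~$A$. Extend it to $B$ and
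rescale it to an admissible function~$h$. Then $M_h$ is a $k$-taut hypersurface
of $S^{n+1}$, and it bounds the domain
\[ W=\{(y,u,v)\in S^{n+1}:\ |u|^2-|v|^2\leq h(y)\}. \]
The passage from $\partial A$ to $M_h$ is an analogue in codimension one of the
suspension of knots in~\cite{Bre}.

\begin{lem}\label{lem:suspension}
The domain $W$ is homotopy equivalent to the $p$-fold suspension $\Sigma^pA$,
and its boundary $M_h$ is simply connected.
\end{lem}

\Pf Let $x=(y,u,v)\in W$. Then $|u|<1$, because $h(0)<1$. For $0\leq\tau\leq1$
put
\[ \rho=\sqrt{1-\tau|u|^2},\qquad
   x_\tau=\rho^{-1}(y,\sqrt{1-\tau}\,u,v)\in S^{n+1}. \]
The point $x_\tau$ lies in $W$ if and only if
$(1-\tau)|u|^2-|v|^2-\rho^2h(y/\rho)\leq0$. The derivative of the left hand side
with respect to $\tau$ is
\[ -|u|^2\Big(1-h(y/\rho)
   +\tfrac12\langle\nabla h(y/\rho),y/\rho\rangle\Big), \]
which is nonpositive by~(i). Hence $W$ deformation retracts onto
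$W_0=W\cap\{u=0\}$.

The image of $W_0$ under the projection to $B$ is
\[ Q=\{y\in B:\ 1-|y|^2+h(y)\geq0\}. \]
By~(i) this is a convex body with the origin in its interior, and
$Q\cap\partial B=A$. Radial rescaling identifies the pair $(Q,A)$ with $(B,A)$,
so $A\subset Q$ is a cofibration. The map
$(y,w)\mapsto(y,0,\sqrt{1-|y|^2}\,w)$ presents $W_0$ as the pushout of
\[ Q\times S^{p-1}\longleftarrow A\times S^{p-1}\longrightarrow A. \]
As $Q$ is contractible, $W_0$ is homotopy equivalent to the join
$S^{p-1}*A=\Sigma^pA$.

For $p\geq3$ we know from Theorem~\ref{thm:index} that $M_h$ is simply
connected. Let $p=2$ and consider the two circle actions on $M_h$ that rotate
$u$ and~$v$. Their fixed point sets are submanifolds of codimension at least
two. The complement of these sets is the product of the convex set
$\{y:|h(y)|<1-|y|^2\}$ with $S^1\times S^1$. Hence $\pi_1(M_h)$ is generated by
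one orbit of each action. Both actions fix the points $(y,0,0)$ with
$y\in\partial A$, and $M_h$ is connected, so these orbits are null-homotopic.
\EPf

\medskip

If a connected hypersurface $M$ bounds a domain $X$ in $S^{n+1}$, the
Mayer--Vietoris sequence and Alexander duality give, for any coefficients,
\begin{equation}\label{eqn:MV}
 H_j(M)\cong H_j(X)\oplus H^{n-j}(X),\qquad 0<j<n.
\end{equation}
So $b_j(M)=b_{n-j}(M)$, and the middle Betti number is even when $n$ is even.
These are the relations referred to in the introduction.

\begin{thm}\label{thm:betti}
Let $k\geq0$ and $n\geq2k+4$.
\begin{enumerate}
\item[(a)] For every nonempty proper compact subpolyhedron $L$ of $S^{n-2k-3}$
there is a simply connected $k$-taut hypersurface $M\subset S^{n+1}$ with
\[ H_j(M;\Z)\cong\tilde H_{j-k-2}(L;\Z)\oplus\tilde H^{n-j-k-2}(L;\Z),
   \qquad0<j<n. \]
\item[(b)] Let $\beta_{k+2},\ldots,\beta_{n-k-2}$ be nonnegative integers with
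$\beta_j=\beta_{n-j}$, and with $\beta_{n/2}$ even if $n$ is even. Then there
is a simply connected $k$-taut hypersurface $M\subset S^{n+1}$ with
$b_j(M)=\beta_j$ for $k+2\leq j\leq n-k-2$.
\end{enumerate}
\end{thm}

\Pf For~(a), take for $A$ a smooth regular neighborhood of $L$ and combine
Lemma~\ref{lem:suspension} with~(\ref{eqn:MV}). For~(b), let $L$ be a wedge
with $\beta_j$ spheres of dimension $j-k-2$ for each $j<n/2$ and, if $n$ is
even, $\beta_{n/2}/2$ spheres of dimension $n/2-k-2$. All these dimensions are
less than $n-2k-3$, so $L$ embeds in $S^{n-2k-3}$ and~(a) applies. \EPf

\medskip

The hypersurfaces can be made real algebraic, since a sufficiently close
$C^2$-approximation of $h/2$ by a polynomial is admissible and changes $A$ only
by an isotopy.

\begin{cor}\label{cor:sharp}
For even $n$ and $k\geq0$ the following are equivalent:
\begin{enumerate}
\item[(a)] $2k+2\geq n$;
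\item[(b)] every $k$-taut submanifold of dimension $n$ is taut;
\item[(c)] the $k$-taut submanifolds of dimension $n$ fall into finitely many
diffeomorphism types;
\item[(d)] the $k$-taut submanifolds of dimension $n$ have bounded Betti
numbers.
\end{enumerate}
\end{cor}

\Pf We saw in Section~\ref{sec:index} that (a) implies~(b). By~\cite{W2}, only
finitely many compact connected $n$-manifolds admit a taut embedding in a
Euclidean space, so (b) implies~(c). Clearly (c) implies~(d). If~(a) fails, then
$n\geq2k+4$ and~(d) fails by Theorem~\ref{thm:betti}. \EPf

\medskip

The first case is $n=4$, $k=0$. A compact simply connected hypersurface of
$S^5$ is spin and has signature zero, so by Freedman's theorem (\cite{Fre}) it
is determined up to homeomorphism by~$b_2$. Theorem~\ref{thm:betti} therefore
shows that \emph{every compact simply connected hypersurface of $S^5$ is
homeomorphic to one with the spherical two-piece property}.

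\section{The realization of diffeomorphism types}\label{sec:realization}

Let $K$ be a simply connected finite complex. By a \emph{thickening} of $K$ in
$S^m$ we mean a domain in $S^m$ that is homotopy equivalent to $K$ and has
simply connected boundary. We need the following case of the embedding theorem
in~\cite{Wall}; see also~\cite{Hod} for its relative form.

\begin{thm}[Wall]\label{thm:wall}
Let $K$ be a $t$-connected finite complex of dimension at most~$s$, where
$t\geq1$, and let $m\geq\max\{6,s+3\}$. If $t\geq2s-m$, then $K$ has a
thickening in $S^m$. If $t\geq2s-m+1$, then any two thickenings of $K$ in $S^m$
are diffeomorphic.
\end{thm}

\begin{thm}\label{thm:main}
Let $k\geq0$ and let $M$ be a compact $r$-connected hypersurface of $S^{n+1}$,
where $3r\geq n+k$ and $r\geq k+4$. Then $M$ is diffeomorphic to a $k$-taut
hypersurface of~$S^{n+1}$.
\end{thm}

\Pf Note that $n>r\geq4$. Let $X$ and $X'$ be the two domains bounded by~$M$.
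They are simply connected by van Kampen's theorem, and then $r$-connected
by~(\ref{eqn:MV}). If $X$ is contractible, it is a disc by the $h$-cobordism
theorem, and $M$ is diffeomorphic to a round sphere. We assume from now on that
$X$ is not contractible.

Put $s=n-r-1$. For $j>s$ we have
$\tilde H^j(X;\Z)\cong\tilde H_{n-j}(X';\Z)=0$. So the reduced homology of $X$
is concentrated in the degrees $r+1,\ldots,s$, and it is free in degree~$s$. In
particular $n\geq2r+2$. It follows that $X$ is homotopy equivalent to a finite
complex $K$ with one vertex whose other cells have dimensions between $r+1$
and~$s$.

By Freudenthal's theorem, a finite complex with one vertex whose other cells
have dimensions between $a\geq3$ and $b\leq2a-1$ is homotopy equivalent to the
suspension of a complex of the same kind, with $a$ and $b$ lowered by one. Let
$p=k+2$. For $0\leq i\leq p-1$ we have $r+1-i\geq4$ and
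$s+i\leq n-r+k\leq2r$, hence $s-i\leq2(r+1-i)-1$. We can therefore desuspend $p$
times, and we get
\[ K\simeq\Sigma^pL, \]
where $L$ is an $(r-p)$-connected finite complex of dimension at most $s-p$.

Next we apply Theorem~\ref{thm:wall} to $L$ with $m=n+1-2p$. From $r\geq p+2$
and $n\geq2r+2$ we get $m\geq7$ and $m\geq(s-p)+3$. Moreover
\[ 2(s-p)-m=n-2r-3\leq r-k-3<r-p. \]
So $L$ has a thickening $A$ in $S^m$. This is the sphere $S^{d-1}$ of
Section~\ref{sec:construction}. Let $W$ and $M_h$ be the domain and the $k$-taut
hypersurface constructed there from~$A$. By Lemma~\ref{lem:suspension}, $W$ is
a thickening of $K$ in~$S^{n+1}$.

The domain $X$ is also a thickening of $K$ in $S^{n+1}$. We have $n+1\geq s+3$
and
\[ 2s-(n+1)+1=n-2r-2<r. \]
By Theorem~\ref{thm:wall}, $X$ is diffeomorphic to~$W$. Hence $M$ is
diffeomorphic to~$M_h$. \EPf

\medskip

We turn to codimension two, where the manifolds $M_h$ include the classical
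links of singularities.

\begin{thm}\label{thm:links}
Let $f$ be a complex polynomial on $\C^e$ that has an isolated critical point
at the origin and vanishes there to order at least three, and let $l\geq3$. For
all small $\epsilon>0$ the link
\[ \{(y,z)\in\C^e\times\C^l:\ f(y)+z_1^2+\cdots+z_l^2=0,\quad
   |y|^2+|z|^2=\epsilon^2\} \]
is $(l-3)$-taut.
\end{thm}

\Pf Write $z=u+iv$. The real and imaginary parts of $\sum z_j^2$ are the
quadratic forms of the Clifford system $P_1(u,v)=(u,-v)$, $P_2(u,v)=(v,u)$.
After rescaling to the unit sphere, the link is $M_h$ with
$h(y)=-\epsilon^{-2}f(\epsilon y)$. This map tends to zero in the $C^2$-norm as
$\epsilon\to0$, which gives~(i). Condition~(ii) holds because small spheres are
transversal to $f^{-1}(0)$, see Corollary~2.9 in~\cite{Mil}. Now apply
Theorem~\ref{thm:index} with $c=2$. \EPf

\begin{cor}\label{cor:exotic}
Every homotopy sphere of dimension $n\geq7$ that bounds a parallelizable
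manifold has an embedding in $S^{n+2}$ that is $k$-taut for all $k$ with
$2k\leq n-7$.
\end{cor}

\Pf By~\cite{KM} and~\cite{Bri}, such a sphere is either standard, or it is the
link of one of the polynomials
\[ y_1^3+y_2^{6j-1}+z_1^2+\cdots+z_{(n-1)/2}^2\quad(j\geq1),\qquad
   y^3+z_1^2+\cdots+z_{(n+1)/2}^2, \]
according as $n\equiv3$ or $n\equiv1$ modulo~$4$. \EPf

\bigskip
\noindent\textbf{Questions } 1.~For odd $n$, the argument of
Corollary~\ref{cor:sharp} leaves open the single case $n=2k+3$. Are the Betti
numbers bounded in this case?

\noindent 2.~Are the Betti numbers $b_1,\ldots,b_{k+1}$ of a $k$-taut
submanifold bounded in terms of its dimension?

\noindent 3.~Which irreducible representations have only $0$-taut orbits?

\appendix

\section*{Appendix: A $0$-taut representation that is not taut}
\setcounter{section}{1}
\setcounter{thm}{0}

In this appendix we show that tautness cannot be replaced by the spherical
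two-piece property in the classification of~\cite{GT2}. The proof uses the
reduction to the fixed point set of a principal isotropy group, as
in~\cite{GT}. For the representation at hand this reduction is discussed
in~\cite{GL}.

Let $G=\Gtwo\times\SO3$ act on the space $V=\R^7\otimes\R^3$ of $7\times3$
matrices. The singular values $\sigma_1\geq\sigma_2\geq\sigma_3\geq0$ of
$x\in V$ are invariant. So is the value $\phi(x)$ of the associative $3$-form
$\phi$ on the columns of~$x$, and $|\phi(x)|\leq\sigma_1\sigma_2\sigma_3$.

The group $\Gtwo$ is transitive on orthonormal pairs. The stabilizer $\SU2$ of
a pair fixes its cross product and is simply transitive on the unit sphere of
the remaining~$\R^4$. Hence $\Gtwo$ is transitive on the orthonormal triples
with a given value of~$\phi$, and it acts freely on them if $|\phi|<1$. Since
the columns of $x$ can be made orthogonal by $\SO3$, the four invariants
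separate the orbits. We call $x$ \emph{regular} if
\[ \sigma_1>\sigma_2>\sigma_3\quad\mbox{and}\quad
   |\phi(x)|<\sigma_1\sigma_2\sigma_3. \]
A regular point has finite isotropy group. Every other point has infinite
isotropy group. Indeed, if two singular values agree, a circle of rotations of
the corresponding columns can be undone by elements of~$\Gtwo$, and if
$|\phi(x)|=\sigma_1\sigma_2\sigma_3$, then $x$ is fixed by an~$\SU2$.

Write $\R^7=\R\oplus\C^3$ so that $\phi$ restricts to the real part of the
determinant on $\C^3$ and $\SU3\subset\Gtwo$. Let $F\subset V$ be the space of
complex diagonal matrices $w=(w_1,w_2,w_3)$. It is the fixed point set of the
group $H$ of pairs $(D,D)$, where $D\in\SO3$ is diagonal. On $F$ the singular
values are the $|w_j|$, and $\phi(w)=\mathrm{Re}(w_1w_2w_3)$. Every regular
orbit therefore meets
\[ F^+=\{w\in F:\ |w_1|>|w_2|>|w_3|,\quad\mathrm{Im}(w_1w_2w_3)>0\}, \]
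and $F^+$ is open and closed in the set of regular points of~$F$. At
$\xi\in F^+$ the gradients of the four invariants are independent and fixed
by~$H$. They span the normal space of $G\xi$, which has dimension $21-17=4$.
This normal space thus lies in~$F$. It is orthogonal to the orbit of the
diagonal torus of $\SU3$, so by counting dimensions it equals
\begin{equation}\label{eqn:normal}
 \nu_\xi=\{w\in F:\ \mathrm{Im}(w_j\bar\xi_j)\mbox{ does not depend on }j\}.
\end{equation}

\begin{thm}
All orbits of $\Gtwo\times\SO3$ in $\R^7\otimes\R^3$ are $0$-taut, but not all
of them are taut.
\end{thm}

\Pf Let $M$ be a regular orbit, suppose that the squared distance from $\xi$ is
a Morse function on~$M$, and let $x$ be a local minimum. We show that $x$ is
determined by $M$ and~$\xi$.

The segment from $x$ to $\xi$ contains no focal point of $M$ relative to~$x$.
As $G_x$ is finite, a point of this segment with infinite isotropy group would
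be a focal point. So the segment consists of regular points, and we may assume
that $\xi\in F^+$. The point $x$ is critical, so it is orthogonal to
$T_\xi(G\xi)$, that is, $x\in\nu_\xi$. Hence the whole segment lies in~$F^+$.

It follows that the $|x_j|$ and the argument $\alpha\in(0,\pi)$ of $x_1x_2x_3$
are determined by~$M$. Let $\theta_j\in(-\pi,\pi)$ be the variation of the
argument of the $j$th coordinate along the segment from $\xi$ to~$x$. Put
$a_j=|x_j||\xi_j|$, so that $a_1>a_2>a_3>0$. Then
\[ \theta_1+\theta_2+\theta_3=\delta,\qquad
   a_1\sin\theta_1=a_2\sin\theta_2=a_3\sin\theta_3, \]
where $\delta=\alpha-\arg(\xi_1\xi_2\xi_3)\in(-\pi,\pi)$. We claim that these
equations have at most one solution.

All $\theta_j$ have the sign of $\delta$, and they vanish if $\delta=0$. By
symmetry we may take $\delta>0$. For $j=1,2$ we have $\sin\theta_j<\sin\theta_3$
and $\theta_j+\theta_3<\pi$, so $\theta_j<\theta_3$ and $\theta_j<\pi/2$. Thus
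$\theta_j=\psi_j(\theta_3)$ with $\psi_j(t)=\arcsin(a_3a_j^{-1}\sin t)$, and
$\theta_3$ solves $g(t)=\delta$, where $g(t)=t+\psi_1(t)+\psi_2(t)$ for
$0<t<\pi$. We have
\[ g'(t)=1+(\tan\psi_1(t)+\tan\psi_2(t))\cot t. \]
This is positive for $t\leq\pi/2$. It is also positive if $t>\pi/2$ and
$g(t)<\pi$, because then
$\tan\psi_1+\tan\psi_2\leq\tan(\psi_1+\psi_2)<\tan(\pi-t)$. So $g'>0$ at every
solution of $g(t)=\delta$, and the claim follows. Hence $M$ is $0$-taut.

An arbitrary point $x\in V$ is a limit of regular points~$x^{(i)}$. Let $\ell$
be a linear function of norm one, and suppose that $Gx\cap\{\ell\geq a\}$ is not
empty. This set is the Hausdorff limit of the connected compact sets
$Gx^{(i)}\cap\{\ell\geq a-|x^{(i)}-x|\}$, and so it is connected. Hence $Gx$ is
$0$-taut.

By~\cite{GT2}, a taut irreducible representation of a compact connected group
is polar or has cohomogeneity three. Ours has cohomogeneity four. If it were
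polar, $\nu_\xi$ would be orthogonal to all the orbits it meets. But
by~(\ref{eqn:normal}) it contains both $w=(\xi_1,0,0)$ and
$(i/\bar\xi_1,i/\bar\xi_2,i/\bar\xi_3)$, and the latter is not orthogonal to
the vector $(i\xi_1,0,0)\in T_w(Gw)$. \EPf

\end{document}
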